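\documentclass[12pt]{amsart}

\usepackage[text={440.8pt, 576pt}, centering]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}{Problem}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{alg}[thm]{Algorithm}

\newcommand\Aff{\mathbb{A}}
\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\xx{\mathbf{x}}
\newcommand\yy{\mathbf{y}}
\newcommand\zz{\mathbf{z}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fn{\mathfrak{n}}
\newcommand\fp{\mathfrak{p}}
\newcommand\eps{\varepsilon}
\newcommand\GL{\mathit{GL}}
\newcommand\SL{\mathit{SL}}
\newcommand\St{\mathit{St}}
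\newcommand\wt[1]{{\widetilde{#1}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\jet}{jet}

\begin{document}

\title[When is a family of affine spaces trivial?]{When is a family of
affine spaces trivial?\\ Undecidability of freeness and of embedding
dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Can an algorithm tell whether a finitely generated algebra is a
polynomial ring over its ring of coefficients?  Can it find the least
number of variables in which a variety can be written down?  Over every
field of characteristic zero, algebraically closed or not, both answers
are no.  There is a fixed affine domain~$S$ for which it is undecidable
whether
\begin{itemize}
\item
a projective $S$-module of rank~$3$ is free, or stably free; or
\item
an $S$-algebra defined by linear equations is a polynomial ring over~$S$.
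\end{itemize}
For varieties over the field itself, it follows that no algorithm can
\begin{itemize}
\item
decide whether a factorial complete intersection of dimension~$N$ embeds
in affine space of dimension $N+3$; or
\item
compute the largest dimension of a torus acting faithfully on an
irreducible affine variety.
\end{itemize}
The proofs show that the word problems for $K_0$, $K_1$, and~$K_2$ of
affine algebras are unsolvable, and that exactness of K\"ahler $1$-forms
is undecidable.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

\noindent
The equations of an affine variety often conceal how simple it is.  A
change of coordinates can eliminate variables, reveal a torus action, or
show that the variety is an affine space.  Katth\"an, Micha\l{}ek, and
Miller \cite{KMM} gave algorithms that search a given algebraic group
for coordinate changes of this kind, and that test the fibers of a
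family of ideals for the resulting properties.  They asked what can be
done when all polynomial automorphisms are allowed.  Their first open
problem is whether polynomial rings can be recognized
\cite[Problem~1]{KMM}.

That problem is the extreme case of three others: to recognize
polynomial rings over an affine base~$S$ rather than over a point, to
compute the least number of generators of an algebra, and to find a
multigrading of maximal rank.  This paper shows that none of the three
has an algorithmic solution.  Let $\kk$ be any field of characteristic
zero, for instance $\overline\QQ$ or~$\CC$.  Even for input with
rational coefficients, no algorithm performs any of the following tasks.
In the first two, $S$ is one fixed finitely generated subalgebra of a
polynomial ring.
\begin{enumerate}
\item[(N1)]
Decide whether a projective $S$-module of rank~$3$, given by an
idempotent $6 \times 6$ matrix, is free; or whether it is stably free
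(Theorem~\ref{t:main}).

\item[(N2)]
Given an ideal $I \subseteq S[X_1,\dots,X_6]$ generated by linear forms,
decide whether the quotient is a polynomial ring over~$S$
(Theorem~\ref{t:main}).

\item[(N3)]
Given a factorial complete intersection of dimension~$N$ over~$\kk$,
decide whether it admits a closed embedding in~$\Aff^{N+3}$; or whether
an ambient automorphism moves it into a coordinate subspace of that
dimension (Theorem~\ref{t:edim}).

\item[(N4)]
Given an irreducible affine variety over~$\kk$, compute the largest
dimension of a split torus that acts on it faithfully
(Theorem~\ref{t:torus}).
\end{enumerate}
The varieties in~(N2) are Zariski locally trivial families of affine
$3$-spaces.  So every fiberwise test of the kind given in \cite{KMM} is
blind to the difficulty.  The case $S = \kk$ of the recognition problem,
which is also the case of embeddings in~$\Aff^N$ in~(N3), is not settled
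here; see Section~\ref{s:conclusion}.

Task~(N1) is the source of the others, and it has its own history.
Projective modules over polynomial rings are free, by Quillen and
Suslin, and Logar and Sturmfels \cite{LS} showed how to compute a basis.
Laubenbacher and Woodburn \cite{LW} did the same for seminormal monoid
rings.  Over a general affine algebra, projectivity can be tested with
Fitting ideals, and a basis of a free module can be found by exhaustive
search.  Theorem~\ref{t:main} says that this search admits no computable
bound, and that equality in~$K_0(S)$ is undecidable.

For linear changes of coordinates, the algorithms of \cite{KMM} that
detect toric varieties have since been made efficient by Kahle and Vill
\cite{KV} and, for parametrized varieties, by Biaggi, Draisma, Gesmundo,
Maraj, and Mi\v{s}inov\'a \cite{BDGMM}.  The closest published negative
results that I know concern different questions.  Poonen \cite{PooAut}
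proved that it is undecidable whether an automorphism of a projective
variety takes a given point into a given subvariety.  Kanel-Belov and
Chilikov \cite{KBC} proved that it is undecidable whether an affine
space embeds in a given variety, which is the direction opposite
to~(N3).  See \cite{PooSampler} for a survey.  The recent
counterexamples to cancellation \cite{OpenAI, ADWW} yield families of
affine spaces that are not even locally trivial; they are not used here.

\subsection*{Methods}

Hilbert's tenth problem can be made linear.  The operator
$p(x_1\partial_1,\dots,x_r\partial_r)$ kills a monomial exactly when its
exponent is a zero of~$p$.  This device is well known from undecidability
results for differential equations \cite{Adler, DL, AP}.  The difficulty
is to make a differential equation appear in a question about modules,
where linear conditions are usually linear over the ring and hence
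decidable by Gr\"obner bases.

Algebraic $K$-theory supplies one operator that is not linear over the
ring.  The group $K_2$ of a split nilpotent ideal consists of $1$-forms
modulo exact forms \cite{Bloch, MS}, and two patchings in the style of
Milnor \cite{Milnor} move a class from $K_2$ to~$K_0$
(Section~\ref{s:free}).  What has to be proved, then, is that exactness
of $1$-forms on a nonreduced affine scheme is undecidable.  Two steps
accomplish this.

First, some Artinian algebras contain nonzero nilpotents whose
differential vanishes.  With these, every system of the shape $M\,dF =
M\omega$, where $M$ is a matrix of functions, becomes a question of
exactness (Section~\ref{s:forms}).  Second, such systems are shown to be
undecidable (Section~\ref{s:pde}).  They are special, because every
constant vector solves the homogeneous system, so only equations with an
abundance of solutions can be put into this shape.  A Diophantine
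equation is therefore placed in a one-parameter family in which enough
of the other members have obvious solutions.  The right-hand side is
obtained from those solutions by Lagrange interpolation.

\subsection*{Conventions}

Rings are commutative, and $\kk$ is a field of characteristic zero.  All
rings and modules that are constructed are defined over~$\QQ$, and a
subscript~$\kk$ denotes extension of scalars.  Inputs to algorithms have
rational coefficients, so $\kk$ need not be computable.  Objects
described as \emph{fixed} are chosen once and may be built into an
algorithm.

The group generated by the elementary $n \times n$ matrices over a
ring~$R$ is $E_n(R)$, and $\St_n(R)$ is the Steinberg group, with
generators $\mathsf{x}_{ij}(a)$.  Omitting $n$ means passing to the
limit, so that $K_1(R) = \GL(R)/E(R)$ and $K_2(R) = \ker(\St(R) \to
E(R))$; see \cite{Milnor}.  Two standard facts are used freely.  By
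Whitehead's lemma, $\diag(G,G^{-1})$ is an explicit product of
elementary matrices for every invertible~$G$.  If $R$ is regular and
noetherian, then $K_i(R) \to K_i(R[t])$ is an isomorphism
\cite{Quillen}.

\section{An undecidable system of differential equations}\label{s:pde}

By Matiyasevich's theorem \cite{Mat}, there are an integer $r$ and a
polynomial $p$ in $r-2$ variables with integer coefficients such that
$$
  D = \{n \in \ZZ \mid p(n,\alpha) = 0 \text{ for some } \alpha \in
  \ZZ^{r-3}\}
$$
is not recursive.  Fix such a~$p$ and an integer $\ell \geq \max(2,\deg
p)$.  Put
$$
  A = \QQ[x_1^{\pm1},\dots,x_r^{\pm1}], \qquad
  \Omega = \Omega^1_{A/\QQ}, \qquad
  \theta_i = x_i\frac{\partial}{\partial x_i}.
$$

\subsection{Jets}

Let $V$ be the space of polynomials in $\QQ[\sigma_1,\dots,\sigma_r]$ of
degree at most~$\ell$, and let $V' \subseteq V$ consist of those of
degree less than~$\ell$.  The $A$-modules $J = \Hom_\QQ(V,A)$ and $J' =
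\Hom_\QQ(V',A)$ are free of finite rank.  Write $\xi' \in J'$ for the
restriction of $\xi \in J$.

\begin{defn}
The \emph{jet} of $f \in A$ is the element $\jet(f) \in J$ that sends
$q$ to $q(\theta_1,\dots,\theta_r)f$.  The \emph{Spencer operator}
$\delta\colon J \to J' \otimes_A \Omega = \Hom_\QQ(V',\Omega)$ is given by
$$
  (\delta\xi)(q) = \sum_{i=1}^r \big(\theta_i\xi(q) - \xi(\sigma_i
  q)\big) \frac{dx_i}{x_i}.
$$
\end{defn}

For a monomial $\xx^\sigma$ with $\sigma \in \ZZ^r$, the jet is $q
\mapsto q(\sigma)\xx^\sigma$.

\begin{lemma}\label{l:spencer}
Let $\xi \in J$ and $f,h \in A$.  Then $\delta\xi = 0$ if and only if
$\xi = \jet(\xi(1))$.  Moreover, $\delta\big(f\jet(h)\big) = \jet(h)'
\otimes df$.
\end{lemma}
\begin{proof}
The equation $\delta\xi = 0$ says that $\xi(\sigma_i q) =
\theta_i\xi(q)$ for all $q \in V'$ and all~$i$.  This holds for jets,
and by induction on the degree it determines $\xi$ from~$\xi(1)$.  The
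second claim follows from the first and the Leibniz rule.
\end{proof}

\subsection{The system}

Write exponent vectors as $\sigma = (n,b,\alpha,\gamma) \in \ZZ \times
\ZZ \times \ZZ^{r-3} \times \ZZ$, so that $n$ is the exponent of~$x_1$
and $b$ is the exponent of~$x_2$.  Consider
$$
  \wt p(n,b,\alpha,\gamma) = (\ell+1)!\,p(n,\alpha) - b\gamma \ \in V,
$$
and let $Z \subseteq \ZZ^r$ be its set of integer zeros.  Let $H
\subseteq J$ be the $A$-submodule generated by the jets of all binomials
$\xx^\sigma - \xx^{\tau}$ such that $\sigma,\tau \in Z$ agree in their
first two coordinates.  Since $A$ is noetherian, finitely many of these
binomials suffice.  Fix such binomials $h_1,\dots,h_s$, and define
$$
  M\colon A^s \to J', \qquad (F_1,\dots,F_s) \mapsto \sum_{i=1}^s F_i
  \jet(h_i)', \qquad\text{and}\qquad K = \ker M.
$$
The induced map $\Omega^s \to J' \otimes_A \Omega$ is also called~$M$.
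As $\Omega$ is free, its kernel is $K\Omega = K \otimes_A \Omega$.

\begin{defn}\label{d:solvable}
A vector $\omega \in \Omega^s$ is \emph{solvable} if $M\,dF = M\omega$
for some $F \in A^s$, or equivalently, if $\omega \in d(A^s) + K\Omega$.
\end{defn}

\begin{thm}\label{t:pde}
No algorithm decides whether a given $\omega \in \Omega^s$ is solvable.
\end{thm}
\begin{proof}
For $1 \leq j \leq \ell+1$ put $c_j = (-1)^{j-1}\binom{\ell+1}{j}$.
Every univariate polynomial~$g$ of degree at most~$\ell$ satisfies
\begin{equation}\label{eq:lagrange}
  g(0) = \sum_{j=1}^{\ell+1} c_j\, g(j).
\end{equation}
In particular $\sum_j c_j = 1$.  Given $n \in \ZZ$, the vectors
$$
  \tau_j = \Big(n,\ j,\ 0,\ \frac{(\ell+1)!}{j}\,p(n,0)\Big), \qquad 1
  \leq j \leq \ell+1,
$$
lie in~$Z$.  Set
$$
  \xi_n = \sum_{j=1}^{\ell+1} c_j\, x_2^{-j} \jet(\xx^{\tau_j}) \in J.
$$
The main claim is that
\begin{equation}\label{eq:claim}
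  n \in D \iff \delta\xi = 0 \text{ for some } \xi \in \xi_n + H.
\end{equation}

Suppose that $p(n,\alpha) = 0$.  Then $\beta_j = (n,j,\alpha,0)$ lies
in~$Z$ for every integer~$j$.  Applying \eqref{eq:lagrange} to $g(j) =
q(\beta_j)$ for each $q \in V$ gives
$$
  \jet(\xx^{\beta_0}) = \sum_{j=1}^{\ell+1} c_j\, x_2^{-j}
  \jet(\xx^{\beta_j}).
$$
Since $\beta_j$ and $\tau_j$ agree in their first two coordinates,
$\jet(\xx^{\beta_0}) - \xi_n$ lies in~$H$.  So $\xi =
\jet(\xx^{\beta_0})$ is as required.

Conversely, suppose that $\xi \in \xi_n + H$ and $\delta\xi = 0$.  By
Lemma~\ref{l:spencer}, $\xi$ is the jet of $f = \xi(1)$.  As $\xi$ is an
$A$-linear combination of jets of monomials with exponents in~$Z$, it
vanishes on~$\wt p$.  Thus $\wt p(\theta)f = 0$, which means that every
exponent occurring in~$f$ lies in~$Z$.  Now substitute $x_3 = \dots =
x_r = 1$.  This kills each~$h_i$, so it sends $f$ to $\sum_j c_j
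x_2^{-j}x_1^n x_2^j = x_1^n$.  Hence some exponent of the form
$(n,0,\alpha,\gamma)$ occurs in~$f$, and then $p(n,\alpha) = 0$.  This
proves~\eqref{eq:claim}.

By Lemma~\ref{l:spencer}, $\delta\big(\xi_n - \sum_i F_i\jet(h_i)\big) =
\delta\xi_n - M\,dF$.  Therefore $n \in D$ if and only if $M\,dF =
\delta\xi_n$ for some $F \in A^s$.  Given~$n$, use Gr\"obner bases to
test whether $\delta\xi_n$ lies in the $A$-module $M(\Omega^s)$.  If it
does not, then $n \notin D$.  If it does, compute $\omega$ with $M\omega
= \delta\xi_n$; then $n \in D$ if and only if $\omega$ is solvable.  A
test for solvability would thus make $D$ recursive.
\end{proof}

\section{Detecting exact forms and trivial symbols}\label{s:forms}

\subsection{Nilpotent constants}

A function that is not quasihomogeneous at an isolated critical point
does not lie in its Jacobian ideal \cite{Saito}.  Its class modulo that
ideal is therefore a nonzero nilpotent with zero differential.  Such
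failures of the Poincar\'e lemma go back to Reiffen \cite{Reiffen}.  The
proof below uses the classical example, which also underlies Gabber's
nonreduced formally unramified algebra \cite{MuSm}.

\begin{lemma}\label{l:constants}
There is a finite-dimensional local $\QQ$-algebra $\Lambda = \QQ \oplus
\fm$ with linearly independent elements $\eps_1,\dots,\eps_s \in \fm$
such that $\fm\eps_i = 0$ in~$\Lambda$ and $d\eps_i = 0$ in
$\Omega^1_{\Lambda/\QQ}$ for all~$i$.
\end{lemma}
\begin{proof}
First let $s = 1$.  Take $\phi = u^5 + v^5 + u^2v^2$ and
$$
  \Lambda_1 = \QQ[u,v]\big/\big(\langle 5u^4 + 2uv^2,\ 5v^4 +
  2u^2v\rangle + \langle u,v\rangle^6\big), \qquad \eps = u^2v^2.
$$
The two displayed binomials are the partial derivatives of~$\phi$, so
$d\phi = 0$.  In $\Lambda_1$ one has $5u^5 = 5v^5 = -2\eps$, whence
$\phi = \eps/5$ and $d\eps = 0$.  Also $2u\eps = -5u^6 = 0$, and
likewise $v\eps = 0$.  The linear functional on $\QQ[u,v]$ with value
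$5$ on $u^2v^2$, value $-2$ on $u^5$ and~$v^5$, and value $0$ on all
other monomials vanishes on the defining ideal.  Hence $\eps \neq 0$.

In general, let $\fm$ be the direct sum of $s$ copies of the maximal
ideal of~$\Lambda_1$, with zero products between different copies.  Each
copy defines a homomorphism $\Lambda_1 \to \Lambda = \QQ \oplus \fm$,
and the images of~$\eps$ are the required elements.
\end{proof}

\subsection{Exact forms}

Fix $\Lambda$ as in Lemma~\ref{l:constants}.  Identify $A^s$ with
$\bigoplus_i A\eps_i \subseteq A \otimes \Lambda$, and $\Omega^s$ with
$\bigoplus_i \eps_i\Omega$.  Since $\fm\eps_i = 0$, every $A$-submodule
of $A^s$ is an ideal of $A \otimes \Lambda$ of square zero.  Define
$$
  C = (A \otimes \Lambda)/K.
$$
Then $C = A \oplus \fn$, where $\fn$, the image of $A \otimes \fm$, is a
nilpotent ideal.

\begin{prop}\label{p:exact}
Let $\omega \in \Omega^s$.  If $\omega$ is solvable, then its image in
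$\Omega^1_{C/\QQ}$ lies in~$d\fn$.  If its image in
$\Omega^1_{C_\kk/\kk}$ lies in $d(C_\kk)$, then $\omega$ is solvable.
\end{prop}
\begin{proof}
The first claim holds because $K\Omega$ maps to zero and $d(\sum_i
F_i\eps_i) = \sum_i \eps_i\,dF_i$.

For the second, choose a $\QQ$-linear projection of $\Lambda$ onto the
span of the~$\eps_i$.  It induces $\pi\colon A_\kk \otimes \Lambda \to
A_\kk^s$.  Define an $A_\kk$-linear map
$$
  \pi\colon \Omega^1_{A_\kk \otimes \Lambda/\kk} = (\Omega_\kk \otimes
  \Lambda) \oplus (A_\kk \otimes \Omega^1_{\Lambda/\QQ})
  \longrightarrow \Omega_\kk^s
$$
by using the projection on the first summand and zero on the second.
Then $\pi(df) = d\pi(f)$ and $\pi(\omega) = \omega$.  Both summands are
submodules over $A_\kk \otimes \Lambda$ and $K\fm = 0$, so $\pi$ maps
$K\cdot\Omega^1_{A_\kk \otimes \Lambda/\kk}$ into $(K\Omega)_\kk$.

The module $\Omega^1_{C_\kk/\kk}$ is the quotient of $\Omega^1_{A_\kk
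\otimes \Lambda/\kk}$ by $K\cdot\Omega^1_{A_\kk \otimes \Lambda/\kk} +
d(K_\kk)$.  So the hypothesis says that $\omega - df \in
K\cdot\Omega^1_{A_\kk \otimes \Lambda/\kk}$ for some $f \in A_\kk
\otimes \Lambda$.  Applying $\pi$ gives $\omega \in (d(A^s) + K\Omega)
\otimes_\QQ \kk$.  As $\omega$ is defined over~$\QQ$, it lies in $d(A^s)
+ K\Omega$.
\end{proof}

\subsection{Symbols}

Let $a$ and $b$ be elements of a ring such that $w = 1 + ab$ is a unit.
Their \emph{Dennis--Stein symbol} is the word
$$
  \langle a,b\rangle = \mathsf{x}_{21}(-bw^{-1})\,\mathsf{x}_{12}(a)\,
  \mathsf{x}_{21}(b)\,\mathsf{x}_{12}(-aw^{-1})\,\mathsf{h}(w)^{-1},
$$
where $\mathsf{h}(w) = \mathsf{x}_{12}(w)\,\mathsf{x}_{21}(-w^{-1})\,
\mathsf{x}_{12}(w-1)\,\mathsf{x}_{21}(1)\,\mathsf{x}_{12}(-1)$.  The
corresponding product of elementary matrices is the identity.  The
following result is quoted from the literature.

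\begin{thm}[\cite{Bloch, KMS, MS}]\label{t:K2}
Let $\mathfrak{N}$ be a nilpotent ideal of a $\QQ$-algebra~$\mathcal C$
such that $\mathcal C \to \mathcal C/\mathfrak{N}$ splits.  Write
$K_2(\mathcal C,\mathfrak{N})$ for the kernel of $K_2(\mathcal C) \to
K_2(\mathcal C/\mathfrak{N})$.
\begin{enumerate}
\item\label{i:rank3}
The subgroup of $\St_3(\mathcal C)$ generated by the symbols $\langle
a,b\rangle$ with $a$ or $b$ in~$\mathfrak{N}$ maps isomorphically onto
$K_2(\mathcal C,\mathfrak{N})$.
\item\label{i:forms}
There is an isomorphism
$$
  K_2(\mathcal C,\mathfrak{N}) \cong \ker\big(\Omega^1_{\mathcal C/\QQ}
  \to \Omega^1_{(\mathcal C/\mathfrak{N})/\QQ}\big)\big/d\mathfrak{N}
$$
that sends $\langle a,b\rangle$ to $a\,db$ whenever $a \in \mathfrak{N}$
and $a^2 = 0$.
\end{enumerate}
\end{thm}

Part~\eqref{i:rank3} expresses that $K_2(\mathcal C,\mathfrak{N})$ is
presented by the Dennis--Stein relations, which hold already in~$\St_3$.

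Each $\omega \in \Omega^s$ can be written uniquely as $\sum_{j=1}^r
a_j\,dx_j$ with $a_j \in A^s$.  The images of the $a_j$ in~$C$ lie
in~$\fn$ and have square zero.  Define
\begin{equation}\label{eq:kappa}
  \kappa_\omega = \langle a_1,x_1\rangle \cdots \langle a_r,x_r\rangle
  \in \St_3(C).
\end{equation}

\begin{cor}\label{c:symbol}
If $\omega$ is solvable, then $\kappa_\omega = 1$ in $\St_3(C)$.  If
not, then the image of $\kappa_\omega$ in $K_2(C_\kk,\fn_\kk)$ is
nontrivial.
\end{cor}
\begin{proof}
Under Theorem~\ref{t:K2}, applied to $C$ or to~$C_\kk$, the element
$\kappa_\omega$ corresponds to the class of~$\omega$.  The first claim
now follows from Proposition~\ref{p:exact}.  If $\kappa_\omega$ is
trivial over~$\kk$, then $\omega$ is exact in $\Omega^1_{C_\kk/\QQ}$ and
hence in $\Omega^1_{C_\kk/\kk}$, so it is solvable by the same
proposition.
\end{proof}

\section{Detecting free modules and polynomial rings}\label{s:free}

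\subsection{From symbols to matrices}

Fix a presentation $C = A[\zz]/\fa$, where $\zz$ is a finite list of
variables, and form the double
$$
  B = \{(f,g) \in A[\zz] \times A[\zz] \mid f - g \in \fa\}.
$$
It is generated by the diagonal copy of $A[\zz]$ and the pairs $(f,0)$,
where $f$ runs through generators of~$\fa$.  Thus it is a finitely
generated $\QQ$-algebra.

Lift the parameters in the word~\eqref{eq:kappa} arbitrarily
to~$A[\zz]$.  This gives an element $\wt\kappa \in \St_3(A[\zz])$, whose
image $g \in \SL_3(A[\zz])$ is congruent to the identity modulo~$\fa$.
Put
\begin{equation}\label{eq:G}
  G_\omega = (g,1) \in \SL_3(B).
\end{equation}

\begin{prop}\label{p:matrix}
If $\omega$ is solvable, then $G_\omega \in E_3(B)$.  If $G_\omega \in
E(B_\kk)$, then $\omega$ is solvable.
\end{prop}
\begin{proof}
Suppose that $\omega$ is solvable.  By Corollary~\ref{c:symbol},
$\wt\kappa$ lies in the kernel of $\St_3(A[\zz]) \to \St_3(C)$, which is
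the normal subgroup generated by the $\mathsf{x}_{ij}(a)$ with $a \in
\fa$.  So $g$ is a product of matrices $h\eta h^{-1}$, where $h \in
E_3(A[\zz])$ and $\eta$ is an elementary matrix congruent to $1$
modulo~$\fa$.  Then $G_\omega$ is the product of the matrices
$(h,h)(\eta,1)(h,h)^{-1} \in E_3(B)$.

Now suppose that $G_\omega$ is the image of an element of $\St(B_\kk)$.
Let $w_1,w_2 \in \St(A_\kk[\zz])$ be the two projections of that
element.  They have the same image in $\St(C_\kk)$, and their matrices
are $g$ and~$1$.  Hence $\wt\kappa\, w_1^{-1}w_2$ lies in
$K_2(A_\kk[\zz])$ and maps to~$\kappa_\omega$.  Since $A_\kk$ is
regular, $K_2(A_\kk[\zz]) = K_2(A_\kk)$.  The composite $A_\kk \to C_\kk
\to C_\kk/\fn_\kk$ is an isomorphism, so the image of $K_2(A_\kk)$ meets
$K_2(C_\kk,\fn_\kk)$ trivially.  Thus $\kappa_\omega$ is trivial
over~$\kk$, and $\omega$ is solvable by Corollary~\ref{c:symbol}.
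\end{proof}

\subsection{From matrices to modules}

Fix a presentation $B = R/\fb$, where $R$ is a polynomial ring
over~$\QQ$.  The base ring promised in the Introduction is
$$
  S = \{f \in R[t] \mid f(0) \equiv f(1) \bmod \fb\}.
$$
It is generated over $R$ by $t^2-t$, by $t^3-t^2$, and by $t$ times the
generators of~$\fb$.  Geometrically, $\spec S$ is an affine space in
which two parallel copies of $\spec B$ have been identified.  The ring
$S_\kk \subseteq R_\kk[t]$ has the same description over~$\kk$; in
particular, it is a domain.

\begin{alg}\label{a:reduction}
Convert a system of differential equations to a projective module
\begin{description}
\item[Input] a vector $\omega \in \Omega^s$
\item[Output] an idempotent $6 \times 6$ matrix $e_\omega$ of rank $3$
over~$S$
\end{description}
\begin{enumerate}
\item
\textsc{compute} $G = G_\omega \in \SL_3(B)$ from \eqref{eq:kappa}
and~\eqref{eq:G}.
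\item
\textsc{write} $\diag(G^{-1},G)$ as a product of elementary matrices
over~$B$.
\item
\textsc{lift} the off-diagonal entry of each factor to~$R$ and multiply
it by~$t$.  The product is a matrix $U \in E_6(R[t])$ with $U(0) = 1$
and $U(1) \equiv \diag(G^{-1},G) \bmod \fb$.
\item
\textsc{return} $e_\omega = U\diag(1,1,1,0,0,0)\,U^{-1}$.
\end{enumerate}
\end{alg}

The output has entries in~$S$ because $e_\omega(0) \equiv e_\omega(1)
\bmod \fb$.  These entries can be expressed in the generators of~$S$ by
elimination.  Write $P_\omega = e_\omega S^6$.

\begin{prop}\label{p:module}
If $\omega$ is solvable, then $e_\omega$ is conjugate under $\GL_6(S)$
to the matrix $\diag(1,1,1,0,0,0)$, so $P_\omega$ is free.  If $\omega$
is not solvable, then there is no $m \geq 0$ for which $(P_\omega)_\kk
\oplus S_\kk^m$ is a direct sum of projective modules of rank one.
\end{prop}
\begin{proof}
If $\omega$ is solvable, then $G \in E_3(B)$ by
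Proposition~\ref{p:matrix}.  As in step~(3), there is $L \in E_3(R[t])$
with $L(0) = 1$ and $L(1) \equiv G$.  The matrix $U\diag(L,L^{-1})$ and
its inverse are congruent to~$1$ at $t = 0$ and at $t = 1$.  So it lies
in $\GL_6(S)$, and it conjugates $\diag(1,1,1,0,0,0)$ to~$e_\omega$.

For the second claim, work over~$\kk$ and drop the subscripts.  The map
$v \mapsto U\binom{v}{0}$ identifies $R[t]^3$ with $e_\omega R[t]^6 =
P_\omega \otimes_S R[t]$.  With $G' = \diag(G,1_m)$, it gives an
identification
$$
  P_\omega \oplus S^m = \{v \in R[t]^{3+m} \mid v(1) \equiv G'v(0)
  \bmod \fb\}.
$$
Suppose that this module is a direct sum of projective modules $L_i$ of
rank one.  Then $R[t]^{3+m}$ is the direct sum of the modules $R[t]L_i$.
Each is projective of rank one over a polynomial ring, so it has a
generator~$v_i$.  The $v_i$ are the columns of a matrix $W \in
\GL_{3+m}(R[t])$.

Modulo~$\fb$, the values at $t = 0$ of the elements of $L_i$ span
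$Bv_i(0)$, and their values at $t = 1$ span $Bv_i(1)$.  Therefore
$G'v_i(0) = u_iv_i(1)$ for a unit $u_i \in B$, that is,
$$
  G'\,W(0) \equiv W(1)\diag(u_1,\dots,u_{3+m}) \bmod \fb.
$$
Since $K_1(R[t]) = K_1(R)$, the matrices $W(0)$ and $W(1)$ have the same
class in $K_1(R)$.  So $G$ and the unit $\prod_i u_i$ have the same
class in~$K_1(B)$.  Taking determinants shows that this unit is~$1$.
Hence $G \in E(B)$, and $\omega$ is solvable by
Proposition~\ref{p:matrix}.
\end{proof}

\subsection{Undecidability}

For an idempotent $6 \times 6$ matrix $e$ over~$S$, let $I_e \subseteq
S[X_1,\dots,X_6]$ be generated by the entries of the row vector
$(X_1,\dots,X_6)(1-e)$.  The quotient by $I_e$ is the symmetric algebra
$\Sym_S(eS^6)$.

\begin{thm}\label{t:main}
Let $\kk$ be any field of characteristic zero.  For none of the
following properties is there an algorithm that decides it, given an
idempotent $6 \times 6$ matrix $e$ of rank~$3$ over~$S$.  Here $P =
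eS_\kk^6$ and $Q = S_\kk[X_1,\dots,X_6]/(I_e)_\kk$.
\begin{enumerate}
\item\label{i:free}
The module $P$ is free.
\item\label{i:stable}
The module $P$ is stably free.
\item\label{i:ambient}
Some $S_\kk$-automorphism of $S_\kk[X_1,\dots,X_6]$ takes $(I_e)_\kk$ to
an ideal generated by variables.
\item\label{i:poly}
The algebra $Q$ is a polynomial ring over~$S_\kk$.
\item\label{i:stablepoly}
The algebra $Q$ becomes a polynomial ring over $S_\kk$ after adjoining
finitely many variables.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{t:pde}, it suffices to show that for $e = e_\omega$ each
property is equivalent to the solvability of~$\omega$.  If $\omega$ is
solvable, then Proposition~\ref{p:module} gives \eqref{i:free}
and~\eqref{i:ambient}.  The implications
\eqref{i:free}~$\Rightarrow$~\eqref{i:stable} and
\eqref{i:ambient}~$\Rightarrow$~\eqref{i:poly}~$\Rightarrow$~\eqref{i:stablepoly}
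are clear.  Adjoining $m$ variables to $Q$ gives $\Sym(P \oplus
S_\kk^m)$, and the relative differentials of this algebra restrict to $P
\oplus S_\kk^m$ along the zero section.  So \eqref{i:stablepoly}
implies~\eqref{i:stable}.  Finally, \eqref{i:stable} implies that
$\omega$ is solvable, by Proposition~\ref{p:module}.
\end{proof}

\begin{cor}\label{c:words}
For the fixed algebras $C$, $B$, and~$S$, no algorithm decides whether
\begin{enumerate}
\item
a given element of $\Omega^1_{C/\QQ}$ is exact over~$\kk$;
\item
a given product of Dennis--Stein symbols over $C$ is trivial in
$K_2(C_\kk)$;
\item
a given matrix in $\SL_3(B)$ is trivial in $K_1(B_\kk)$; or
\item
two given projective $S$-modules have the same class in $K_0(S_\kk)$.
\end{enumerate}
\end{cor}
\begin{proof}
Combine Theorem~\ref{t:pde} with Proposition~\ref{p:exact},
Corollary~\ref{c:symbol}, Proposition~\ref{p:matrix}, and
Proposition~\ref{p:module}, respectively.
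\end{proof}

\begin{remark}
Write $S$ as a quotient of a polynomial ring.  As a module over that
ring, $(P_\omega)_\kk$ is generated by three elements if and only if it
is free over~$S_\kk$.  So the least number of generators of a finitely
presented module over a polynomial ring is not computable either.
\end{remark}

\section{Detecting superfluous variables and torus actions}\label{s:abs}

This section removes the base ring.  In both applications $\spec S$ is
built into the singular locus of a variety over~$\kk$, where no change
of coordinates can disturb the module that it carries.

\subsection{Embedding dimension}

Fix a presentation $S = \QQ[\yy]/\langle f_1,\dots,f_c\rangle$ with $\yy
= y_1,\dots,y_m$.  By adding variables that map to zero, arrange that
$\Sigma = \spec S$ has codimension at least~$5$ in~$\Aff^m$.  Put $N = m
+ 12c$.

Given~$\omega$, let $e = \diag(e_\omega,0)$, a $12 \times 12$ idempotent
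with image~$P_\omega$.  Lift it to a matrix $\wt e$ over $\QQ[\yy]$.
Let $Y_0,\dots,Y_c$ be row vectors of $12$ new variables each.  Define
$X_\omega \subseteq \Aff^{N+12}_\kk$ by the twelve equations
\begin{equation}\label{eq:X}
  Y_0(1 - \wt e) + f_1Y_1 + \dots + f_cY_c = 0.
\end{equation}

\begin{lemma}\label{l:ufd}
The scheme $X_\omega$ is a complete intersection of dimension~$N$, and
its coordinate ring is a unique factorization domain.
\end{lemma}
\begin{proof}
The equations are linear in the~$Y_i$.  Their coefficient matrix has
rank $12$ off $\Sigma$ and rank $9$ on~$\Sigma$.  So the part $X^\circ$
of $X_\omega$ over $\Aff^m \smallsetminus \Sigma$ is a vector bundle, of
total dimension~$N$.  Its complement has dimension at most $(m-5) +
(12c+3) = N-2$.  Every component of $X_\omega$ has dimension at
least~$N$, so $X_\omega$ is an irreducible complete intersection.  It is
Cohen--Macaulay and regular in codimension one, hence normal.  Its
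divisor class group equals that of~$X^\circ$, which equals that of
$\Aff^m \smallsetminus \Sigma$, which is zero.
\end{proof}

\begin{thm}\label{t:edim}
The following are equivalent.
\begin{enumerate}
\item\label{i:solv}
The vector $\omega$ is solvable.
\item\label{i:move}
An automorphism of $\Aff^{N+12}_\kk$ moves $X_\omega$ into a coordinate
subspace of dimension~$N+3$.
\item\label{i:embed}
There is a closed embedding $X_\omega \to \Aff^{N+3}_\kk$.
\end{enumerate}
Consequently, no algorithm computes the least number of generators of a
finitely generated $\kk$-algebra, even for factorial complete
intersections of the fixed dimension~$N$.
\end{thm}
\begin{proof}
\eqref{i:solv}~$\Rightarrow$~\eqref{i:move}.  By
Proposition~\ref{p:module}, some $W \in \GL_6(S)$ conjugates $e_\omega$
to a diagonal matrix.  Then $\diag(W,W^{-1})$ does the same for~$e$.  By
Whitehead's lemma this matrix is a product of elementary matrices, so it
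lifts to some $\wt W \in E_{12}(\QQ[\yy])$.  Thus
$$
  \wt W^{-1}(1 - \wt e)\,\wt W = \Delta + f_1H_1 + \dots + f_cH_c,
$$
where the $H_i$ are matrices over $\QQ[\yy]$ and $\Delta$ is diagonal
with nine ones and three zeros.  Take new coordinates $Y_0' = Y_0\wt W$
and $Y_i' = Y_i\wt W + Y_0'H_i$ for $i \geq 1$.  After multiplication
by~$\wt W$, the equations~\eqref{eq:X} read
$$
  Y_0'\Delta + f_1Y_1' + \dots + f_cY_c' = 0.
$$
A triangular automorphism turns nine of these twelve polynomials into
variables.

The implication \eqref{i:move}~$\Rightarrow$~\eqref{i:embed} is clear.

\eqref{i:embed}~$\Rightarrow$~\eqref{i:solv}.  Embed $\Sigma_\kk$ in
$X_\omega$ by setting all $Y_i = 0$.  Along this subscheme the
differentials of the equations~\eqref{eq:X} are the entries of
$dY_0\,(1-e)$.  So the restriction of $\Omega^1_{X_\omega/\kk}$ to it is
$$
  S_\kk^m \oplus (P_\omega)_\kk \oplus S_\kk^{12c},
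$$
which is projective of rank $N+3$.  If $X_\omega$ embeds in
$\Aff^{N+3}_\kk$, then this module is generated by $N+3$ elements and is
therefore free.  Proposition~\ref{p:module} shows that $\omega$ is
solvable.

The last assertion follows from Theorem~\ref{t:pde} and
Lemma~\ref{l:ufd}.
\end{proof}

\subsection{Torus actions}

Faithful actions of the split torus of dimension~$n$ on an affine
variety correspond to $\ZZ^n$-gradings of its coordinate ring whose
degrees generate~$\ZZ^n$.  Call the largest such $n$ the \emph{torus
rank}.  Let $\rho$ be the torus rank of $\spec S_\kk$.  It is a fixed
integer, and its value is not needed.

Given~$\omega$, write $P = (P_\omega)_\kk$ and let $w$ be a new
variable.  Define
$$
  T_\omega = \bigoplus_{(i,j) \neq (0,1)} \Sym^i(P)\,w^j \ \subseteq\
  \Sym_{S_\kk}(P)[w].
$$
This is the $S_\kk$-subalgebra generated by $P$, $Pw$, $w^2$, and~$w^3$.
It is a domain, and a presentation with rational coefficients can be
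computed from~$e_\omega$.

\begin{thm}\label{t:torus}
The torus rank of $\spec T_\omega$ is at least $\rho+4$ if and only if
$\omega$ is solvable.  Consequently, no algorithm computes the torus
rank of an irreducible affine variety over~$\kk$.
\end{thm}
\begin{proof}
If $\omega$ is solvable, then $P$ is free.  So $T_\omega$ is the tensor
product of $S_\kk$ with an affine monoid algebra of dimension~$4$, and
its torus rank is at least $\rho+4$.

Conversely, suppose that a split torus of dimension $\rho+4$ acts
faithfully.  Let $\fp \subseteq T_\omega$ be the ideal of the zero
section, so that $T_\omega/\fp = S_\kk$.  Over the normal locus of
$\spec S_\kk$, the nonnormal locus of $\spec T_\omega$ is exactly the
zero section.  Hence the zero section is an irreducible component of the
nonnormal locus, and the torus, being connected, stabilizes it.  By the
definition of~$\rho$, a subtorus of dimension~$4$ fixes it pointwise.
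This subtorus gives a $\ZZ^4$-grading of~$T_\omega$ whose degrees
generate~$\ZZ^4$, such that $\fp$ is homogeneous and $T_\omega/\fp$ lies
in degree~$0$.

The action lifts to the normalization.  Let $F$ be the fraction field
of~$S_\kk$.  The normalization has a single prime over~$\fp$.  Its local
ring there is regular, with residue field $F$ and cotangent space $(P
\otimes F) \oplus Fw$.  This four-dimensional $F$-vector space inherits
a $\ZZ^4$-grading, with $F$ in degree~$0$.  Every nonzero homogeneous
element of $T_\omega$ has a nonzero leading form of the same degree in
the symmetric algebra of the cotangent space.  So the degrees that occur
in the cotangent space generate~$\ZZ^4$.  There are thus four of them,
each of multiplicity one.

The image of $\fp$ in the cotangent space is~$P$.  Hence $P$ is a graded
$S_\kk$-submodule, and its nonzero graded pieces are projective of rank
one.  By Proposition~\ref{p:module}, $\omega$ is solvable.  The last
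assertion follows from Theorem~\ref{t:pde}.
\end{proof}

\section{Conclusion}\label{s:conclusion}

All of the undecidability above is carried by one class in~$K_0$ of a
singular variety.  The modules $P_\omega$ become free on the
normalization of $\spec S$, and the varieties of Section~\ref{s:abs} see
them through their singular loci.

\begin{remark}
For this reason the method does not reach \cite[Problem~1]{KMM} itself.
Theorem~\ref{t:edim} concerns embeddings of codimension~$3$, whereas
recognition of affine space concerns embeddings of codimension~$0$, and
there a singular input can be rejected at once.  Similarly,
Theorem~\ref{t:torus} does not address whether the torus rank equals the
dimension, which is \cite[Problem~3]{KMM}.
\end{remark}

\begin{remark}
Every property in Theorems~\ref{t:main} and~\ref{t:edim}, when it holds
for one of the inputs constructed here, has a witness over~$\QQ$.
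Witnesses of bounded degree over $\overline\QQ$ can be tested for by
elimination.  Hence no computable function of the input bounds the
degree of a basis of a free module~$P_\omega$, or the degree of an
automorphism as in Theorem~\ref{t:edim}.
\end{remark}

Three problems are left open by the construction.

\begin{prob}
Is freeness of projective modules decidable over smooth affine
$\overline\QQ$-algebras?  Over normal ones?
\end{prob}

\begin{prob}
Is it decidable whether a given ideal in a polynomial ring is a complete
intersection?
\end{prob}

\begin{prob}
Is it decidable whether an affine variety over $\overline\QQ$ is
isomorphic to a hypersurface in an affine space?
\end{prob}

\end{document}
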